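\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cT{\mathcal T}\def\cN{\mathcal N}\def\sL{\mathscr L}\def\sP{\mathscr P}
\def\D{\mathrm D}\def\dif{\,\mathrm d}\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Optimal local derivative estimates for SDEs]{Optimal local derivative estimates for SDEs with singular and unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the pointwise gradient, Hessian and Schauder estimates of Xia, Xie and Zhang for diffusion semigroups. In dimension $d\ge4$ our bounds have the exact order, jointly in the time, the two ellipticity constants and the local norms of the coefficients. We also weaken the hypotheses. The gradient estimate holds for continuous diffusion matrices and drifts in the critical Lorentz space $L^{d,1}_{\rm loc}$, and it fails in $L^{d,q}_{\rm loc}$ for every $q>1$. The Hessian estimate holds for Dini coefficients. In both, the supremum of the test function can be replaced by its $L^q$-norm under the transition probability, for any $q>1$. The proof freezes the coefficients along an auxiliary diffusion.
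\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The smoothing effect of a diffusion is measured by bounds on the derivatives of its semigroup. When the coefficients are unbounded, applications require the size of these bounds and not only their finiteness. Let $X_t(x)$ solve
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\dif t+\sqrt2\,\sigma(X_t)\dif W_t,\qquad X_0=x\in\R^d,
\end{equation}
and put
\[
a=\sigma\sigma^*,\qquad \sL=a:\nabla^2+b\cdot\nabla,\qquad \cT_t\varphi(x)=\E\varphi(X_t(x)).
\]
We look for the best bounds on $\nabla\cT_t\varphi(x)$ and $\nabla^2\cT_t\varphi(x)$ when the coefficients are known only near $x$. Earlier work falls into three groups.

\smallskip\noindent\textbf{(1) Derivative formulas.}
The Bismut--Elworthy--Li formula \cite{EL} bounds $|\nabla\cT_t\varphi|$ by $(\cT_t|\varphi|^q)^{1/q}$, and it can be localized \cite{TW}. Weighted estimates for growing coefficients are given in \cite{DP,SK}. These arguments differentiate $\sigma$.

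\smallskip\noindent\textbf{(2) Coupling and doubling of variables.}
Priola and Wang \cite{PW} and Porretta and Priola \cite{PP} proved global gradient bounds that do not involve the suprema of the coefficients. They assume a square-Dini condition on the diffusion and a one-sided condition on a locally bounded drift. These results concern first derivatives only.

\smallskip\noindent\textbf{(3) Freezing of coefficients.}
Krylov and Priola proved Schauder estimates for unbounded $b$ and bounded $a$ in \cite{KP10}; see \cite{MPZ} for heat kernel bounds. In \cite{KP17} they obtained constants independent of the upper bound of $a$ when $a$ depends only on time. Sirakov and Souplet \cite{SS} found the sharp dependence of $C^1$ bounds on the norms of the coefficients, for elliptic equations in divergence form with fixed ellipticity constants.

\smallskip
The closest work is that of Xia, Xie and Zhang \cite{XXZ}, who make the following assumption.

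\begin{enumerate}[{\bf (H$^\sigma_b$)}]
\item $\sigma\in C^\alpha_{\rm loc}$ with $\alpha\in(0,1]$, $b\in L^p_{\rm loc}$ with $p\in(d,\infty]$, and $0<\lambda(x)I\le a(x)\le\Lambda(x)I$. Equation \eqref{sde} has a unique global solution, and $\cT_t\rho_0\le\ell_0(t)\rho_1$ for some weights $\rho_0,\rho_1\ge1$ and an increasing function $\ell_0$.
\end{enumerate}

Fix $x$, write $\lambda=\lambda(x)$, $\Lambda=\Lambda(x)$, $\theta=1-d/p$, and define the inverse lengths
\[
\kappa_a=\Big(\frac{[a]_{C^\alpha(B_1(x))}}\lambda\Big)^{\frac1\alpha},\qquad
\kappa_1=\Big(\frac{\|b\|_{L^p(B_1(x))}}\lambda\Big)^{\frac1\theta},\qquad
\kappa_2=\Big(\frac{[b]_{C^\alpha(B_1(x))}}\lambda\Big)^{\frac1{1+\alpha}}.
\]
Let $\cN(\varphi)=\sup_{\R^d}|\varphi/\rho_0|\cdot\sup_{B_1(x)}\rho_1$. For an open set $O$ we write
\[
[f]_{1;O}=\|\nabla f\|_{L^\infty(O)},\qquad [f]_{2;O}=\|\nabla^2f\|_{L^\infty(O)},\qquad [f]_{2+\alpha;O}=[\nabla^2f]_{C^\alpha(O)}.
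\]
Theorem 1.2 of \cite{XXZ} bounds $|\nabla\cT_t\varphi(x)|$ by $C_\eps\ell_0(2t)\cN(\varphi)$ times
\begin{equation}\label{old1}
(\Lambda+1)^\eps\Big(\frac{\Lambda+1}\lambda\Big)^{3\eps+d/p}
\Big[\frac{\Lambda+1}\lambda\Big(\frac1{\sqrt{t\wedge1}}+\kappa_a\Big)+\kappa_1\Big].
\end{equation}
If also $b\in C^\alpha_{\rm loc}$ and $c_0\lambda I\le a\le c_0^{-1}\Lambda I$ on $B_1(x)$, it bounds $[\cT_t\varphi]_{\nu;B_{1/2}(x)}$, for $\nu\in\{2,2+\alpha\}$, by $C\ell_0(2t)\cN(\varphi)$ times
\begin{equation}\label{old2}
\Big[\frac{\Lambda+1}\lambda\Big(\frac1{\sqrt{t\wedge1}}+\kappa_a\Big)+\frac{\|b\|_{C^\alpha(B_1(x))}}\lambda\Big]^\nu .
\end{equation}

\subsection{Main results}
As usual in Schauder theory, the order $\nu=2+\alpha$ is considered only for $\alpha<1$. Let $c_0,R\in(0,1]$ be such that
\begin{equation}\label{low}
a\ge c_0\lambda I\quad\text{on }B_R(x).
\end{equation}
This is not an extra hypothesis: it always holds with $c_0=\frac12$ and $R=R_*:=\min\{1,2^{-1/\alpha}/\kappa_a\}$. With $M=|b(x)|$, set
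\[
\Gamma_1=\frac1{\sqrt{\lambda t}}+\frac1R\sqrt{\frac\Lambda\lambda}+\kappa_a+\kappa_1,\qquad
\Gamma_2=\frac1{\sqrt{\lambda t}}+\frac1R\sqrt{\frac{\Lambda+RM}\lambda}+\kappa_a+\kappa_2 .
\]

\begin{theorem}\label{main}
Assume {\bf (H$^\sigma_b$)} and \eqref{low}. Let $t>0$ and $\cN(\varphi)<\infty$.
\begin{enumerate}[(i)]
\item \textbf{(Gradient estimate)} With $C=C(d,p,\alpha,c_0)$,
\[
[\cT_t\varphi]_{1;B_{R/2}(x)}\le C\,\Gamma_1\,\ell_0(t)\,\cN(\varphi).
\]
\item \textbf{(Hessian estimates)} If $b\in C^\alpha_{\rm loc}$ and $\nu\in\{2,2+\alpha\}$, then with $C=C(d,\alpha,c_0)$,
\[
[\cT_t\varphi]_{\nu;B_{R/2}(x)}\le C\,\Gamma_2^{\nu}\,\ell_0(t)\,\cN(\varphi).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These derivatives are continuous \cite[Section 4.1]{XXZ}, so the bounds hold at the point $x$. Taking $R=R_*$ in (i) replaces \eqref{old1} by
\[
(\lambda t)^{-1/2}+\sqrt{\Lambda/\lambda}\,(1+\kappa_a)+\kappa_1.
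\]
Under the hypothesis of \eqref{old2} we may take $R=1$. The bracket there is then replaced by
\[
(\lambda t)^{-1/2}+\sqrt{(\Lambda+|b(x)|)/\lambda}+\kappa_a+\kappa_2.
\]
Here the ellipticity ratio multiplies none of the other terms, and $|b(x)|$ enters through its square root. The choice $R=R_*$ bounds $\nabla^2\cT_t\varphi(x)$ without any comparability hypothesis.
\end{remark}

The next theorem shows that these bounds cannot be improved.

\begin{theorem}[Optimality]\label{sharp}
Let $x=0$ and $c_0=\frac12$. Prescribe numbers $t>0$, $0<\lambda\le\Lambda$, $\kappa_a,\kappa_1,\kappa_2,M\ge0$ and $R\in[R_*,1]$. Consider all Lipschitz $\sigma,b$ with $a$ positive definite that satisfy \eqref{low} and
\[
\lambda I\le a(0)\le\Lambda I,\qquad [a]_{C^\alpha(B_1)}\le\lambda\kappa_a^\alpha.
\]
Let $\mathscr C_1$ consist of those with $\|b\|_{L^p(B_1)}\le\lambda\kappa_1^\theta$, and $\mathscr C_2$ of those with $|b(0)|\le M$ and $[b]_{C^\alpha(B_1)}\le\lambda\kappa_2^{1+\alpha}$. If $d\ge4$, then
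\[
\sup_{\mathscr C_1}\sup_{|\varphi|\le1}[\cT_t\varphi]_{1;B_{R/2}}\asymp\Gamma_1,\qquad
\sup_{\mathscr C_2}\sup_{|\varphi|\le1}[\cT_t\varphi]_{\nu;B_{R/2}}\asymp\Gamma_2^\nu\quad(\nu=2,\,2+\alpha),
\]
with constants depending only on $d,p,\alpha$. For the orders $1$ and $2$ the lower bounds hold for the derivatives at $0$. The same is true for $d=2,3$ if $\kappa_a^\alpha\le\frac12$.
\end{theorem}

For $d\le3$ and large $\kappa_a$ the upper bounds remain valid, but we do not determine the exact order.

Theorem \ref{main} follows from a result that needs neither H\"older continuity, nor $p>d$, nor a moment condition. Its only standing assumption is qualitative.

\begin{enumerate}[{\bf (H)}]
\item $a$ is continuous and positive definite, $b\in L^d_{\rm loc}$, and for every starting point \eqref{sde} has a global weak solution that is unique in law.
\end{enumerate}

Fix $m\in(1,\infty)$, a ball $B=B_R(x)$ of any radius, and $\lambda>0$ with $a\ge\lambda I$ on $B$. Let $b_O$ denote the mean of $b$ over $O$, and put
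\[
\omega_f(\rho)=\sup_{y,y'\in B,\ |y-y'|\le\rho}|f(y)-f(y')|,\qquad
\varpi_b(\rho)=\sup_{B_\rho(y)\subset B}\Big(\fint_{B_\rho(y)}|b-b_{B_\rho(y)}|^m\Big)^{1/m}.
\]
For $\nu\in\{1,2,2+\alpha\}$ we call $r\in(0,R]$ \emph{$\nu$-admissible} if
\begin{align*}
\omega_a(r)+\int_0^r\varpi_b(\rho)\dif\rho&\le\delta\lambda&&(\nu=1),\\
\int_0^r\big(\omega_a(\rho)+r\,\omega_b(\rho)\big)\frac{\mathrm d\rho}\rho&\le\delta\lambda&&(\nu=2),\\
r^\alpha[a]_{C^\alpha(B)}+r^{1+\alpha}[b]_{C^\alpha(B)}&\le\delta\lambda&&(\nu=2+\alpha).
\end{align*}
Here $\delta=\delta(d,m,\nu)>0$ is a small constant, fixed in Section \ref{s3}. Set
\begin{equation}\label{Gamma}
\Gamma=\frac1{\sqrt{\lambda t}}+\frac1R\sqrt{\frac{|a(x)|+R\,|b_{B_{R/2}(x)}|}\lambda}+\frac1r .
\end{equation}

\begin{theorem}\label{gen}
Assume {\bf (H)}. Let $r$ be $\nu$-admissible, $t>0$, and $\varphi$ Borel.
\begin{enumerate}[(i)]
\item If $\cT_\cdot|\varphi|$ is bounded on $[0,t]\times B$, then
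\[
[\cT_t\varphi]_{\nu;B_{R/2}(x)}\le C(d,m,\nu)\,\Gamma^\nu\sup_{[0,t]\times B}|\cT_\cdot\varphi|.
\]
\item If $\nu\in\{1,2\}$, $q\in(1,\infty)$ and $\cT_t|\varphi|^q\in L^1(B)$, then
\[
|\nabla^\nu\cT_t\varphi|\le C(d,m,q)\,\Gamma^\nu\,(\cT_t|\varphi|^q)^{1/q}\quad\text{a.e. in }B_{R/2}(x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For $d\ge2$, a $1$-admissible radius exists whenever $a$ is continuous and $b\in L^{d,1}_{\rm loc}$. No larger Lorentz space works, and in particular $L^d_{\rm loc}$ does not; see Proposition \ref{crit}. The same space is the known borderline for source terms in elliptic equations \cite{DKM}.

(b) Part (ii) has the strength of a Bismut-type bound, although $\sigma$ need not be differentiable. For $q=2$ it gives a reverse Poincar\'e inequality with a local constant.

(c) Suppose that $a\ge\lambda I$ on $\R^d$ and that $\kappa_a,\kappa_2$ are finite when computed on $\R^d$. Letting $R\to\infty$ gives
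\[
[\cT_t\varphi]_{\nu;\R^d}\le C\big((\lambda t)^{-1/2}+\kappa_a+\kappa_2\big)^\nu\|\varphi\|_\infty ,
\]
although both $a$ and $b$ may be unbounded. Unlike those of \cite{PW}, our constants depend on $d$ and our condition on $b$ is two-sided.
\end{remark}

The long-time estimates of \cite[Theorem 1.5]{XXZ} improve in the same way.

\begin{corollary}\label{long}
In the setting of Theorem \ref{main}, suppose that $|\cT_s\varphi-\mu(\varphi)|\le\ell_1(s)\rho_1\sup|\varphi/\rho_0|$ for $s>1$, where $\mu$ is a probability measure and $\ell_1$ is decreasing. Then for $t>2$ the estimates of Theorem \ref{main} hold with $\ell_1(t-1)$ in place of $\ell_0(t)$, and with $\Gamma_1,\Gamma_2$ evaluated at time $1$.
\end{corollary}

\subsection{Method of proof}
If the coefficients are frozen at a point, the process must stay within distance $r$ of that point. This lasts for a time of order $r^2/\Lambda$, which puts a factor $\sqrt{\Lambda/\lambda}$ in front of $1/r$. We instead write $X=Y+Z$, where $Y$ is an autonomous diffusion with matrix $a-\frac\lambda2I$. Conditionally on $Y$, the generator of $Z$ is close to $\frac\lambda2\Delta$ as long as $|Z|<r$, however fast $Y$ moves. The sizes of $a$ and $b$ then matter only through the time $Y$ needs to leave $B$.

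This combines two known ideas. Random shifts are Krylov's device for matrices depending only on time; see \cite{KP17} and \cite[Lemma 3.6]{XXZ}. Freezing along a deterministic integral curve of $b$ is used in \cite{KP10,MPZ}. A multiple of the identity is also split off from $a$ in the coupling of \cite{PW}.

Section \ref{s2} collects analytic tools. Section \ref{s3} treats smooth coefficients, and Section \ref{s4} passes to the general case. Section \ref{s5} contains the lower bounds. Matrices carry the operator norm, $B_\rho=B_\rho(0)$, and $C,c$ are positive constants that depend only on the parameters listed in the statement being proved.

\section{Preliminaries}\label{s2}

\subsection{Classical estimates}
Let $Q_\rho=[0,\rho^2)\times B_\rho$ and
\begin{equation}\label{P}
\sP=\partial_s+a(s,z):\nabla^2+b(s,z)\cdot\nabla .
\end{equation}
Solutions are always bounded and of class $C^{1,2}$. For continuous coefficients with
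\begin{equation}\label{unif}
\tfrac12I\le a\le2I,\qquad |b|\le1,
\end{equation}
the following hold with $C=C(d)$.
\begin{enumerate}[(F1)]
\item (Harnack inequality \cite{KS}.) If $\rho\le\frac12$, $w\ge0$ and $\sP w=0$ in $Q_{2\rho}$, then $w(\rho^2,z)\le Cw(0,0)$ for $|z|\le\rho$.
\item (Interior $L^p$ estimate \cite[Chapter VII]{Li}.) There is $\delta_0(d)>0$ such that $|a-I|\le\delta_0$ implies
\[
\|\nabla w\|_{L^\infty(Q_{1/2})}+\|\nabla^2w\|_{L^{d+3}(Q_{1/2})}\le C\big(\|w\|_{L^\infty(Q_1)}+\|\sP w\|_{L^\infty(Q_1)}\big).
\]
\item (Maximum principle \cite[Chapter VII]{Li}.) If $w$ vanishes on the terminal and lateral boundary of $Q_{1/2}$, then $\|w\|_{L^\infty(Q_{1/2})}\le C\|(\partial_s+\Delta)w\|_{L^{d+3}(Q_{1/2})}$.
\end{enumerate}

From now on $k=\lceil\nu\rceil\in\{1,2,3\}$ and
\[
\D^k_zf(y)=\sum_{i=0}^k(-1)^{k-i}\binom ki f(y+iz).
\]
For functions of time and space, $\D^k_z$ acts in space. We use the standard description of smoothness by differences; see \cite{Tr} for $\nu=2+\alpha$, and mollify for $\nu=1,2$.
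\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item Let $f$ be bounded on $B_R$ and continuous on $B_{3R/4}$. If $|\D_z^kf(y)|\le N|z|^\nu$ for $y\in B_{3R/4}$ and $|z|<R/16$, then $[f]_{\nu;B_{R/2}}\le C(d,\nu)(N+R^{-\nu}\sup|f|)$.
\end{enumerate}

\subsection{Heat potentials in a Morrey-type norm}
Functions on $[0,1]\times\R^d$ are extended by zero. Let $N_j(f)$ be the supremum of $(\fint_{\mathcal C}|f|^m)^{1/m}$ over all cylinders $\mathcal C=(s-4^{-j},s+4^{-j})\times B_{2^{-j}}(z)$. Define
\[
\|f\|_*=\sum_{j\ge0}2^{-j}N_j(f),\qquad Gf(s)=\int_s^1e^{(s'-s)\Delta}f(s')\dif s'\quad(0\le s\le1).
\]

\begin{lemma}\label{pot}
For bounded $f$, we have $\|Gf\|_\infty+\|\nabla Gf\|_\infty+\|\nabla^2Gf\|_*\le C(d,m)\|f\|_*$.
\end{lemma}

\begin{proof}
For $l\le2$ and $0<s\le1$, the $l$-th derivative of the heat kernel at $(s,z)$ is at most $C\min\{\xi^{-d-l},\xi^{-d-3}\}$, where $\xi=\sqrt s+|z|$. Hence the part of $f$ at parabolic distance about $2^{-i}$ from a point contributes at most $C2^{-i(2-l)}N_i(f)$ to $\nabla^lGf$ at that point. The part at distance more than $1$ contributes at most $CN_0(f)$. Summing over $i$ gives the first two bounds.

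Let $\mathcal C$ have radius $2^{-j}$ and let $\mathcal C'$ be the concentric cylinder of twice the radius. To $f1_{\mathcal C'}$ we apply the $L^m$-boundedness of $\nabla^2G$, and to the rest of $f$ the pointwise bounds above. This gives $N_j(\nabla^2Gf)\le C\sum_{i\le j}N_i(f)$. Now multiply by $2^{-j}$ and sum over $j$.
\end{proof}

\section{Kolmogorov equations with large coefficients}\label{s3}

The aim of this section is the following a priori estimate.

\begin{theorem}\label{pde}
Let $a,b$ be smooth on $\R^d$, let $a\ge\lambda I$ on $B=B_R(x)$, and let $r$ be $\nu$-admissible. Let $u$ solve $\partial_su+\sL u=0$ in $[0,t]\times B$. Then for $y\in B_{3R/4}(x)$ and $|z|<R/16$,
\begin{equation}\label{pde1}
|\D^k_zu(0,y)|\le C(d,m,\nu)\,(\Gamma|z|)^\nu\|u\|_\infty .
\end{equation}
If $\nu\in\{1,2\}$ and $0\le u\le1$, then for every $\eps\in(0,1)$,
\begin{equation}\label{pde2}
|\nabla^\nu u(0,y)|\le C(d,m,\eps)\,\Gamma^\nu\,u(0,y)^{1-\eps}.
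\end{equation}
\end{theorem}

\subsection{Small perturbations of the heat equation}
We first remove the time lag from the Harnack inequality, at the price of a small power.

\begin{lemma}\label{same}
Assume \eqref{unif}. For each $\eps\in(0,1)$ there is $\rho=\rho(d,\eps)\in(0,1)$ such that every solution of $\sP w=0$ in $Q_1$ with $0\le w\le1$ satisfies $\sup_{Q_\rho}w\le C(d)\,w(0,0)^{1-\eps}$.
\end{lemma}

\begin{proof}
Write $w_0=w(0,0)$. Let $0<s\le\frac14$, $|z|\le\frac34$ and $n=\lceil16/s\rceil$. Applying (F1) with radius $\sqrt{s/n}$ at the points $(is/n,iz/n)$, $0\le i<n$, we get
\begin{equation}\label{chain}
w(s,z)\le e^{C_1/s}w_0 .
\end{equation}
Fix $\tau\in(0,\frac14]$ and $z^0\in B_{1/2}$, and put $c_1=1/(16\sqrt d)$ and $\beta=c_1/\tau$. The function
\[
V(s,z)=2e^{-4c_1\beta}\,e^{(2\beta^2+\beta)(\tau-s)}\sum_{i=1}^d\cosh\big(\beta(z_i-z_i^0)\big)
\]
satisfies $\sP V\le0$. Also $V\ge1$ when $s\le\tau$ and $|z|=\frac34$. By \eqref{chain} at time $\tau$ and the maximum principle, $w\le e^{C_1/\tau}w_0+V$ on $[0,\tau]\times B_{3/4}$. We evaluate this at $z^0$, and use \eqref{chain} for $s>\tau$, to obtain
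\[
\sup_{Q_{1/2}}w\le e^{C_1/\tau}w_0+Ce^{-2c_1^2/\tau}.
\]
After increasing $C$ this holds for all $\tau>0$, because $w\le1$. Optimizing in $\tau$ gives $\sup_{Q_{1/2}}w\le Cw_0^\vartheta$ with $\vartheta=2c_1^2/(C_1+2c_1^2)$.

By scaling and homogeneity, $M_j=\sup_{Q_{2^{-j}}}w$ satisfies $M_{j+1}\le Cw_0^\vartheta M_j^{1-\vartheta}$. Hence $M_j\le C^{1/\vartheta}w_0^{1-(1-\vartheta)^j}$. It remains to choose $j$ with $(1-\vartheta)^j\le\eps$.
\end{proof}

\begin{proposition}\label{model}
There is $\delta_1=\delta_1(d,m,\nu)>0$ with the following property. Let the coefficients in \eqref{P} be H\"older continuous on $\overline Q_1$, and assume:
\begin{itemize}
\item for $\nu=1$, that $|a-I|\le\delta_1$ and $\|b1_{Q_1}\|_*\le\delta_1$;
\item for $\nu=2$, that $|a-I|+|b|\le\omega(|z|)$, where $\omega$ is nondecreasing, $\omega(1)\le\delta_1$ and $\int_0^1\omega(\rho)\dif\rho/\rho\le1$;
\item for $\nu=2+\alpha$, that $|a-I|+|b|\le\omega(|z|):=\delta_1|z|^\alpha$.
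\end{itemize}
Then every solution of $\sP w=0$ in $Q_1$ satisfies
\begin{equation}\label{mod1}
|\D_z^kw(0,0)|\le C(d,m,\nu)|z|^\nu\|w\|_\infty,\qquad |z|<\tfrac13 .
\end{equation}
If $\nu\in\{1,2\}$, $0\le w\le1$ and $\eps\in(0,1)$, then also
\begin{equation}\label{mod2}
|\nabla^\nu w(0,0)|\le C(d,m,\eps)\,w(0,0)^{1-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The case $\nu=1$.}
We remove the drift by Zvonkin's transformation \cite{Zv}. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. Put $a'=I+\chi(a-I)$ and $b'=\chi b$. Schauder theory provides $\psi\in C_b^{1,2}([0,1]\times\R^d;\R^d)$ with
\[
\partial_s\psi+a':\nabla^2\psi+b'\cdot\nabla\psi+b'=0,\qquad\psi(1)=0 .
\]
Thus $\psi=Gf$ with $f=(a'-I):\nabla^2\psi+b'\cdot\nabla\psi+b'$. Since $f$ is bounded, $\|f\|_*$ is finite, and Lemma \ref{pot} gives $\|f\|_*\le C\delta_1\|f\|_*+\delta_1$. For small $\delta_1$ we conclude that $\|\psi\|_\infty+\|\nabla\psi\|_\infty\le C\delta_1$.

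Therefore $\Phi(s,z)=z+\psi(s,z)-\psi(0,0)$ is a diffeomorphism in $z$ with $\Phi(0,0)=0$. The preimage of $B_{1/2}$ lies in $B_{3/4}$, where $\sP\Phi=0$. Define $v$ by $v(s,\Phi(s,z))=w(s,z)$. Then
\[
\partial_sv+a'':\nabla^2v=0\ \text{ in }Q_{1/2},\qquad a''=(\nabla\Phi\,a\,\nabla\Phi^*)\circ\Phi^{-1},\qquad|a''-I|\le C\delta_1.
\]
Now (F2), rescaled, gives \eqref{mod1} for $|z|<\frac18$, and for larger $z$ the bound is trivial. Applying (F2) to $v$ on the smaller cylinder provided by Lemma \ref{same} gives \eqref{mod2}.

\smallskip
\textbf{Step 2. Approximation by a polynomial.}
For $\nu\ge2$ we use Caffarelli's iteration \cite{Ca}. Let $\gamma=(\nu-1)/2$, so that $\nu-2<\gamma<1$. Suppose that $\sP v=f$ in $Q_1$ and $|a-I|+|b|\le\delta_1$. Let $h$ solve $(\partial_s+\Delta)h=0$ in $Q_{1/2}$ with the terminal and lateral values of $v$. By (F2) and (F3),
\[
\|v-h\|_{L^\infty(Q_{1/2})}\le C(\delta_1\|v\|_\infty+\|f\|_\infty).
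\]
Let $P$ be the Taylor polynomial of $h$ at $(0,0)$ of parabolic degree two. It satisfies $(\partial_s+\Delta)P=0$, its coefficients are bounded by $C\|v\|_\infty$, and $|h-P|\le C\eta^3\|v\|_\infty$ on $Q_\eta$ for $\eta\le\frac14$. Choosing first $\eta$ and then $\delta_1$ small, we get
\begin{equation}\label{step}
\|v-P\|_{L^\infty(Q_\eta)}\le\eta^{2+\gamma}\|v\|_\infty+C\|f\|_\infty .
\end{equation}

\smallskip
\textbf{Step 3. Iteration.}
Let $P_0=0$. Given $P_j$ with $(\partial_s+\Delta)P_j=0$, let $K_j$ be the sum of the moduli of its coefficients, and set
\[
v_j(s,z)=\eta^{-2j}(w-P_j)(\eta^{2j}s,\eta^jz),\qquad e_j=\|v_j\|_{L^\infty(Q_1)}.
\]
Then $v_j$ solves an equation as in Step 2 with $\|f\|_\infty\le C\omega(\eta^j)K_j$. With $P$ given by \eqref{step} for $v_j$, put $P_{j+1}(s,z)=P_j(s,z)+\eta^{2j}P(\eta^{-2j}s,\eta^{-j}z)$. We obtain
\[
e_{j+1}\le\eta^\gamma e_j+C_2\,\omega(\eta^j)K_j,\qquad K_{j+1}\le K_j+C_2e_j .
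\]
So $E_j=K_j+C_2(1-\eta^\gamma)^{-1}e_j$ satisfies $E_{j+1}\le(1+C\omega(\eta^j))E_j$. Since $\sum_j\omega(\eta^j)\le C$, it follows that $e_j+K_j\le C\|w\|_\infty$. If $\nu=2+\alpha$, the first recursion then yields $e_j\le C\eta^{j\alpha}\|w\|_\infty$, because $\gamma>\alpha$.

For $\eta^{j+1}\le3|z|<\eta^j$ we have
\[
|\D_z^2w(0,0)|\le4\eta^{2j}e_j+CK_j|z|^2,\qquad|\D_z^3w(0,0)|\le8\eta^{2j}e_j .
\]
This proves \eqref{mod1}. For \eqref{mod2} with $\nu=2$, apply \eqref{mod1} to $w(\rho^2s,\rho z)$ with $\rho$ from Lemma \ref{same}, and let $z\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{pde}}
Put $r_l=2^{-l}r/32$ for $l\ge0$, and $B'=B_{7R/8}(x)$. Since $\Gamma\ge1/r$, estimate \eqref{pde1} is trivial unless $|z|<r_0/3$. Define
\[
\bar b(y')=b_{B_{r_0}(y')}\quad\text{if }\nu=1,\qquad\bar b=b\quad\text{if }\nu\ge2.
\]

\textbf{Step 1. Size of the coefficients.}
Let $\nu=1$ and $\rho\le\rho'\le\min\{2\rho,R\}$. Every ball of radius $\rho$ in $B$ lies in a ball of radius $\rho'$ in $B$, so $\varpi_b(\rho)\le C\varpi_b(\rho')$. Hence
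\begin{equation}\label{dy}
\sum_{l\ge0}r_l\,\varpi_b(r_l)\le C\int_0^r\varpi_b(\rho)\dif\rho\le C\delta\lambda .
\end{equation}
If two balls of radius $r_0$ in $B$ have centres at most $r_0$ apart, the means of $b$ over them differ by at most $C\varpi_b(r_0)\le C\lambda/r$. This follows by averaging over their intersection. A chain of at most $CR/r$ such balls gives $|\bar b-\bar b(x)|\le C\lambda R/r^2$ on $B'$. Covering $B_{R/2}(x)$ by $C(R/r)^d$ balls of radius $r_0$ centred in it gives the same bound for $|b_{B_{R/2}(x)}-\bar b(x)|$.

For $\nu\ge2$ both bounds follow from $\omega_b(r_0)\le\delta\lambda/r$. In all cases $\omega_a(r_0)\le\delta\lambda$, so $|a|\le|a(x)|+C\lambda R/r$ on $B'$. Since $\Gamma\ge1/r\ge1/R$, we conclude that
\begin{equation}\label{size}
R^{-2}\sup_{B'}|a|+R^{-1}\sup_{B'}|\bar b|\le C\lambda\Gamma^2 .
\end{equation}

\textbf{Step 2. The auxiliary diffusion.}
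Let $W',W''$ be independent Brownian motions. Let $Y$ solve
\[
\mathrm dY_s=\bar b(Y_s)\dif s+\sqrt{2a(Y_s)-\lambda I}\dif W'_s,\qquad Y_0=y,
\]
up to its exit time $\zeta$ from $B_{R/8}(y)\subset B'$. The coefficients are smooth there. By \eqref{size} and the Burkholder and Chebyshev inequalities, for every $N\ge1$,
\[
\PP(\zeta\le s)\le\min\big\{1,\ C_N(\lambda\Gamma^2s)^N+C_N(\lambda\Gamma^2s)^{2N}\big\}\le C_N'(\lambda\Gamma^2s)^N .
\]
Put $S=t\wedge\zeta$, and let $\hat r=r_n$ be the largest of the $r_l$ with $2r_l^2\le\lambda S$. Then $\hat r^{-2}\le r_0^{-2}+8/(\lambda S)$, and therefore
\begin{equation}\label{mom}
\E\,\hat r^{-N}\le C_N\Gamma^N\qquad\text{for every }N\ge1 .
\end{equation}

\textbf{Step 3. An averaging formula.}
For $s\le S$ and $|z|\le r_0$ define the random coefficients
\[
\tilde a(s,z)=\tfrac\lambda2I+a(Y_s+z)-a(Y_s),\qquad\tilde b(s,z)=b(Y_s+z)-\bar b(Y_s).
\]
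They are smooth in $z$ and almost surely H\"older continuous in $s$. Taking $\delta\le\frac14$, we have $\tilde a\ge\frac\lambda4I$. For each path of $Y$, let $w$ be the classical solution of
\[
\partial_sw+\tilde a:\nabla^2w+\tilde b\cdot\nabla w=0\quad\text{in }[0,S)\times B_{r_0}
\]
that equals $u(s,Y_s+z)$ on the terminal and lateral boundary. By the maximum principle, $\inf u\le w\le\sup u$. We claim that
\begin{equation}\label{avg}
u(0,y+z)=\E\,w(0,z),\qquad|z|<r_0 .
\end{equation}
To see this, solve
\[
\mathrm dZ_s=\tilde b(s,Z_s)\dif s+\sqrt{2\tilde a(s,Z_s)}\dif W''_s,\qquad Z_0=z,
\]
up to $\tau=S\wedge\inf\{s:|Z_s|=r_0\}$. Since $W'$ and $W''$ are independent, $Y+Z$ has drift $b(Y+Z)$ and quadratic variation $2a(Y+Z)\dif s$. It\^o's formula gives $u(0,y+z)=\E\,u(\tau,Y_\tau+Z_\tau)$.

Conditionally on $W'$, the time $S$ and the functions $\tilde a,\tilde b,w$ are deterministic, and $Z$ is the diffusion with coefficients $\tilde a,\tilde b$. A second application of It\^o's formula gives
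\[
w(0,z)=\E[w(\tau,Z_\tau)\mid W']=\E[u(\tau,Y_\tau+Z_\tau)\mid W'].
\]
This shows that $w(0,z)$ is a random variable, and proves \eqref{avg}.

\smallskip
\textbf{Step 4. Rescaling.}
Fix a path of $Y$. The function $w(2\hat r^2s/\lambda,\hat rz)$ solves an equation in $Q_1$ with coefficients
\[
\hat a(s,z)=\frac2\lambda\,\tilde a\Big(\frac{2\hat r^2s}\lambda,\hat rz\Big),\qquad
\hat b(s,z)=\frac{2\hat r}\lambda\,\tilde b\Big(\frac{2\hat r^2s}\lambda,\hat rz\Big).
\]
We check the hypotheses of Proposition \ref{model} for small $\delta$. In all cases $|\hat a-I|\le2\delta$. For $\nu\ge2$ the hypotheses follow from admissibility and
\[
|\hat a-I|+|\hat b|\le\tfrac2\lambda\big(\omega_a(r_0|z|)+r\,\omega_b(r_0|z|)\big).
\]
For $\nu=1$, let $|y'-Y_s|\le2r_0$. Then $|\bar b(y')-\bar b(Y_s)|\le C\varpi_b(r_0)$, and telescoping the means over the balls $B_{r_l}(y')$ gives
\[
\Big(\fint_{B_{r_i}(y')}|b-\bar b(Y_s)|^m\Big)^{1/m}\le C\sum_{l\le i}\varpi_b(r_l).
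\]
Thus $N_j(\hat b1_{Q_1})\le C\lambda^{-1}r_n\sum_{l\le n+j}\varpi_b(r_l)$. By \eqref{dy},
\[
\|\hat b1_{Q_1}\|_*\le\frac C\lambda\sum_{i\ge0}r_i\sum_{l\le i}\varpi_b(r_l)=\frac{2C}\lambda\sum_{l\ge0}r_l\,\varpi_b(r_l)\le C'\delta .
\]
We now fix $\delta=\delta(d,m,\nu)$ so small that Proposition \ref{model} applies.

\smallskip
\textbf{Step 5. Conclusion.}
We have
\begin{equation}\label{path}
|\D_z^kw(0,0)|\le C(|z|/\hat r)^\nu\|u\|_\infty,\qquad|z|<r_0/3 .
\end{equation}
For $|z|<\hat r/3$ this is \eqref{mod1}, and otherwise it follows from $|w|\le\|u\|_\infty$. Taking expectations and using \eqref{avg} and \eqref{mom} proves \eqref{pde1}.

Let $\nu\in\{1,2\}$ and $0\le u\le1$. By \eqref{path} and dominated convergence of difference quotients, $\nabla^\nu u(0,y)=\E\nabla^\nu w(0,0)$. By \eqref{mod2} and H\"older's inequality,
\[
|\nabla^\nu u(0,y)|\le C\,\E\big[\hat r^{-\nu}w(0,0)^{1-\eps}\big]\le C\big(\E\,\hat r^{-\nu/\eps}\big)^\eps\big(\E\,w(0,0)\big)^{1-\eps}.
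\]
Together with \eqref{mom} and \eqref{avg}, this is \eqref{pde2}. \qed

\section{Gradient and Hessian estimates for SDEs}\label{s4}

\subsection{Smooth approximation}
Let $\phi_n$ be standard mollifiers. Let $\chi_n\in C_c^\infty$ satisfy $0\le\chi_n\le1$ and $\chi_n=1$ on $B_n$. Denote by $X^n$ and $\cT^n$ the diffusion and the semigroup with coefficients
\[
a_n=\chi_n\,(a*\phi_n)+(1-\chi_n)I,\qquad b_n=\chi_n\,(b*\phi_n).
\]

\begin{lemma}\label{app}
Under {\bf (H)}, for $\varphi\in C_b(\R^d)$ we have $\cT^n_s\varphi(y)\to\cT_s\varphi(y)$ locally uniformly on $[0,\infty)\times\R^d$.
\end{lemma}

\begin{proof}
It suffices to show that $X^n(y_n)\to X(y)$ in law whenever $y_n\to y$. Let $\tau_N$ denote the exit time from $B_N$, with $N>|y|$. It\^o's formula and Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} give
\begin{equation}\label{abp}
\E\int_0^{\tau_N}|f(X^n_s)|\dif s\le C_N\|f\|_{L^d(B_N)}.
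\end{equation}
The constant depends only on $d$, $N$, $\inf_{B_N}\det a_n$ and $\|b_n\|_{L^d(B_N)}$, so it is uniform in $n$.

Let $g$ be continuous. Replacing $b_n$ by $g$ in the drift integral up to $\tau_N$ causes an error whose supremum has mean at most $C_N\|b_n-g\|_{L^d(B_N)}$. This is small for large $n$ if $g$ is close to $b$ in $L^d(B_N)$. Hence the laws of $X^n_{\cdot\wedge\tau_N}$ are tight.

Any limit law satisfies \eqref{abp}, by lower semicontinuity of $\tau_N$. Under this law, $\tau_{N'}$ is an almost surely continuous functional for all but countably many $N'<N$. The same replacement of the drift then shows that the limit solves the martingale problem for $\sL$ up to $\tau_{N'}$. By uniqueness and the usual concatenation argument \cite[Chapters 6 and 10]{SV}, it agrees with the law of $X(y)$ up to $\tau_{N'}$. Since $X(y)$ does not explode, letting $N',N\to\infty$ finishes the proof.
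\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $R'<R$. For large $n$ we have $a_n\ge\lambda I$ on $B_{R'}(x)$. By Minkowski's inequality, the moduli and seminorms of $a_n,b_n$ on this ball do not exceed those of $a,b$ on $B$. So $rR'/R$ is admissible for $a_n,b_n$ on $B_{R'}(x)$. If $R'$ is close to $R$ and $n$ is large, the corresponding quantity \eqref{Gamma} at time $t/2$ is at most $2\Gamma$. For bounded Borel $\varphi$, Theorem \ref{pde} therefore applies to the smooth function $u(s,\cdot)=\cT^n_{t-s}\varphi$, $0\le s\le t/2$.

(i) Fix $y\in B_{3R/4}(x)$ and $|z|<R/16$. Take $R'$ close enough to $R$ and put $K=[0,t]\times\overline{B_{R'}(x)}$. By \eqref{pde1} and Lemma \ref{app}, for $\varphi\in C_b$ we have $\cT_\cdot\varphi\in C(K)$ and
\[
|\D_z^k\cT_t\varphi(y)|\le C(\Gamma|z|)^\nu\sup_K|\cT_\cdot\varphi| .
\]
By the Hahn--Banach and Riesz theorems there is a signed measure $\pi$ on $K$, of total variation at most $C(\Gamma|z|)^\nu$, such that
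\[
\D_z^k\cT_t\varphi(y)=\int_K\cT_s\varphi(y')\,\pi(\mathrm ds,\mathrm dy'),\qquad\varphi\in C_b .
\]
Both sides integrate $\varphi$ against finite signed measures, so the identity holds for bounded Borel $\varphi$. By dominated convergence it holds for all $\varphi$ allowed in (i), and so does the bound on $\D_z^k\cT_t\varphi(y)$.

For $\nu=1$ this bound shows that $\cT_t\varphi$ is continuous on $B_{3R/4}(x)$. For $\nu\ge2$ the drift is bounded on $B$, so some radius is $1$-admissible and continuity holds again. Now (F4) gives (i).

(ii) Let $\varphi\ge0$ be bounded, and choose $\eps$ with $q(1-\eps)>1$. We apply \eqref{pde2} to the indicators in $\varphi=\int_0^\infty1_{\{\varphi>v\}}\dif v$ and use Chebyshev's inequality. On $B_{R/2}(x)$ this gives
\[
|\nabla^\nu\cT^n_t\varphi|\le C\Gamma^\nu\int_0^\infty\min\{1,v^{-q}\,\cT_t^n\varphi^q\}^{1-\eps}\dif v\le C\Gamma^\nu(\cT^n_t\varphi^q)^{1/q}.
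\]
For $\varphi\in C_b$ we apply this to $\varphi^\pm$ and let $n\to\infty$. For unit vectors $e$ and $\psi\in C_c^\infty(B_{R/2}(x))$ we obtain
\[
\Big|\int\cT_t\varphi\;\partial_e^\nu\psi\Big|\le C\Gamma^\nu\int|\psi|\,(\cT_t|\varphi|^q)^{1/q}.
\]
Both sides are continuous in $\varphi$ for the $L^q$-norm of the finite measure $\int_B\PP(X_t(y)\in\cdot)\dif y$, and $C_b$ is dense in that space. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{long}]
We apply Theorem \ref{gen}(i) with $c_0\lambda$ in place of $\lambda$. Note that $\cT_s|\varphi|\le\ell_0(t)\cN(\varphi)$ on $[0,t]\times B_1(x)$.

For (i), take $m=\min\{p,2\}$. Then $\varpi_b(\rho)\le C\lambda\kappa_1^\theta\rho^{-d/p}$ and $\omega_a(\rho)\le\lambda(\kappa_a\rho)^\alpha$. So $r=c/(R^{-1}+\kappa_a+\kappa_1)$ is $1$-admissible. Moreover,
\[
\frac{|b_{B_{R/2}(x)}|}{\lambda R}\le C\kappa_1^\theta R^{\theta-2}\le C(\kappa_1+R^{-1})^2 .
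\]
As $\Lambda\ge\lambda$, we get $\Gamma\le C\Gamma_1$.

For (ii), the radius $r=c/(R^{-1}+\kappa_a+\kappa_2)$ is $\nu$-admissible, and
\[
\frac{|b_{B_{R/2}(x)}-b(x)|}{\lambda R}\le\kappa_2^{1+\alpha}R^{\alpha-1}\le(\kappa_2+R^{-1})^2 .
\]
Hence $\Gamma\le C\Gamma_2$. For the corollary, apply the same estimates at time $1$ to $\cT_{t-1}\varphi-\mu(\varphi)$.
\end{proof}

\section{Optimality of the estimates}\label{s5}

\subsection{Proof of Theorem \ref{sharp}}
The upper bounds are Theorem \ref{main} with $\rho_0=\rho_1=\ell_0=1$. For the lower bounds in the class $\mathscr C_j$, put $M=0$ if $j=1$, and let
\[
\kappa_0=\frac1{\sqrt{\lambda t}}+\frac1R\sqrt{\frac{\Lambda+RM}\lambda},\qquad\kappa=\max\{\kappa_0,\kappa_a,\kappa_j\}.
\]
Then $\kappa\ge\Gamma_j/3$ and $\kappa R\ge1$. We need an example in which the quantity of order $\nu$ is at least $c\kappa^\nu$.

\smallskip
\textbf{Step 1. The case $\kappa=\kappa_0$.}
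Write $x=(x',x_d)$. Choose a smooth $\chi:\R^{d-1}\to[0,1]$ with $\chi=1$ for $|x'|\le1$, $\chi=0$ for $|x'|\ge L=L(\alpha)$, and $[\chi]_{C^\alpha}\le\frac12$. For small $\eps>0$ put
\[
\eta(x')=\eps+(1-\eps)\chi(x'/R),\qquad a=\mathrm{diag}(\Lambda,\dots,\Lambda,\lambda\eta),\qquad b=Me_1 .
\]
The matrix $a$ is constant on $B_R$. If $R<1$, then $[a]_{C^\alpha}\le\frac12\lambda R^{-\alpha}\le\lambda\kappa_a^\alpha$ because $R\ge R_*$. So these coefficients belong to $\mathscr C_j$.

Start from $x'=0$. Given $X'$, the last coordinate is Gaussian with variance $2V$, where $V=\lambda\int_0^t\eta(X'_s)\dif s$. For $\varphi(x)=\sin(\kappa x_d+\pi/4)$ we get
\begin{equation}\label{four}
\cT_t\varphi(0,x_d)=\sin(\kappa x_d+\pi/4)\;\E e^{-\kappa^2V}.
\end{equation}
We bound the mean time that $X'$ spends in $\{|x'|\le LR\}$ before time $t$ in three ways. It is at most $t$. It is at most $2LR/M$, since the Green function of a one-dimensional Brownian motion with drift $M$ is bounded by $1/M$. For $d\ge4$ it is also at most
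\[
\int_0^\infty\min\big\{1,\ C\big(R^2/(\Lambda s)\big)^{(d-1)/2}\big\}\dif s\le CR^2/\Lambda.
\]
Hence $\kappa^2\E V\le C$ for small $\eps$, and Jensen's inequality gives $\E e^{-\kappa^2V}\ge c$. The lower bounds now follow from \eqref{four}. For $\nu=2+\alpha$, compare the second derivatives at $x_d=0$ and $x_d=1/(4\kappa)$.

Now let $d\in\{2,3\}$, so that $R=1$ by assumption. The first two bounds suffice unless $\Lambda\ge\max\{1/t,M\}$. In that case take $b=0$ and $a=\eta\,\mathrm{diag}(\Lambda,\dots,\Lambda,\lambda)$. Then \eqref{four} still holds and $\E V=\lambda\E|X_t^1|^2/(2\Lambda)$. It\^o's formula gives $\E(|X^1_t|-L)_+^2\le2\eps\Lambda t$. So again $\kappa^2\E V\le C$ for small $\eps$.

\smallskip
\textbf{Step 2. Reduction to bounded harmonic functions.}
Suppose that $\hat a\ge I$ and $\hat b$ are Lipschitz, with $\hat a(0)=I$ and $\hat b(0)=0$. Suppose that $h$ is bounded and real analytic, with
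\[
\hat a:\nabla^2h+\hat b\cdot\nabla h=0,\qquad\nabla^jh(0)\ne0.
\]
For $\beta=c\kappa$ put $a(x)=\lambda\hat a(\beta x)$, $b(x)=\lambda\beta\hat b(\beta x)$ and $\varphi(x)=h(\beta x)/\|h\|_\infty$. Then $\cT_t\varphi=\varphi$. As $h$ is bounded, analytic and nonconstant, $\nabla^2h$ is not constant on any ball. Since $\beta R\ge c$, the function $\varphi$ satisfies the required lower bounds. Also, with norms on $\R^d$,
\[
[a]_{C^\alpha}=\lambda\beta^\alpha[\hat a]_{C^\alpha},\qquad\|b\|_{L^p}=\lambda\beta^\theta\|\hat b\|_{L^p},\qquad[b]_{C^\alpha}=\lambda\beta^{1+\alpha}[\hat b]_{C^\alpha}.
\]
For small $c$ it therefore suffices to find two examples. The case $\kappa=\kappa_j$ needs one with $\hat a=I$ and $\hat b\in L^p\cap C^\alpha$. The case $\kappa=\kappa_a$ needs one with $\hat b=0$ and $[\hat a]_{C^\alpha}<\infty$. Under our assumptions the second case arises only for $d\ge4$.

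\smallskip
\textbf{Step 3. The case $\kappa=\kappa_j$.}
Write $s=|x|^2$ and $S=1+s$. Let $H_1=x_1$ and $H_2=x_1x_2$. The function $h=H_j\,g(s)$ solves $\Delta h+\hat b\cdot\nabla h=0$ if
\begin{equation}\label{drift}
\hat b(x)=-\frac{4sg''+(2d+4j)g'}{jg+2sg'}\,x .
\end{equation}
Take $g=S^{-j/2}(2-S^{-\gamma})$ with $\gamma=\theta/4$. Then $h$ is bounded and analytic, $\nabla^jh(0)\neq0$, and
\[
jg+2sg'=S^{-j/2-1}\big[j(2-S^{-\gamma})+2\gamma sS^{-\gamma}\big]\asymp S^{-j/2-\gamma}.
\]
The numerator in \eqref{drift} is $O(S^{-j/2-1})$, and differentiation in $s$ gains a factor $S^{-1}$ in both numerator and denominator. So $\hat b$ is Lipschitz and $|\hat b|\le C(1+|x|)^{2\gamma-1}$. Since $2\gamma<\theta$, we have $\hat b\in L^p\cap C^\alpha$.

\smallskip
\textbf{Step 4. The case $\kappa=\kappa_a$.}
We may assume $d=4$, since further coordinates can be independent Brownian motions. In the spirit of Safonov's example \cite{Sa}, we choose a saddle-shaped function and fit the matrix to it. Write $x=(y,z)\in\R^2\times\R^2$, and put
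\[
H=|y|^2-|z|^2,\qquad\gamma=\alpha/4,\qquad U(s)=1-S^{-\gamma},\qquad g(s)=U(s)/s,\qquad h=H\,g(s).
\]
Then $h$ is bounded and analytic. Since $U$ is strictly concave and $U(0)=0$, we have $g'<0$ and
\[
\Delta h=H\,(4sg''+16g')=-HF,\qquad F:=-4U''-8g'>0 .
\]
Let $e=(y^\perp,0)/|y|$ where $H\ge0$, $x\ne0$, and $e=(0,z^\perp)/|z|$ where $H<0$. In these two regions, $\langle\nabla^2h\,e,e\rangle$ equals $2J$ and $-2J$ respectively, where
\[
J=g+|H|g'\ge g+sg'=U'=\gamma S^{-1-\gamma}.
\]
Therefore $\hat a:\nabla^2h=0$ for
\[
\hat a=I+\frac{|H|F}{2J}\,e\otimes e\ \ge I .
\]
This matrix equals $I$ on $\{H=0\}$ and is continuous. Off that set we have
\[
|H|F\le CsS^{-2},\qquad|\nabla(HF)|+|\nabla J|\le CS^{-3/2},\qquad|\nabla e|\le C/|x|.
\]
It follows that $|\nabla\hat a|\le CS^{2\gamma-1/2}\le C(1+|x|)^{\alpha-1}$. Integrating along segments shows that $\hat a$ is Lipschitz and $[\hat a]_{C^\alpha(\R^4)}<\infty$.

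At $x_0=(1,0,1,0)$ we have $\hat a=I$, $\nabla h=g\nabla H\ne0$ and $\langle\nabla^2h\,e,e\rangle=2g\ne0$. Translating $x_0$ to the origin completes the proof. \qed

\subsection{Critical drifts}

\begin{proposition}\label{crit}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item If $a$ is continuous and positive definite, $b\in L^{d,1}_{\rm loc}$ and $m=\frac32$, then every ball has a $1$-admissible radius.
\item For $a=I$ there are a drift $b\in\bigcap_{q>1}L^{d,q}_{\rm loc}$, smooth away from $0$ and bounded at infinity, and a bounded continuous $h$, such that $\sup_{0<|y|<1}|\nabla\cT_th(y)|=\infty$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $b^*$ be the decreasing rearrangement of $|b|1_B$. Since $L^{m,1}\subset L^m$,
\[
\varpi_b(\rho)\le C\rho^{-d/m}\int_0^{|B_\rho|}v^{1/m-1}b^*(v)\dif v .
\]
As $m<d$, Fubini's theorem gives $\int_0^r\varpi_b\le C\int_0^{|B_r|}v^{1/d-1}b^*(v)\dif v$. This tends to $0$ with $r$, and so does $\omega_a(r)$.

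(ii) Choose $g$ smooth on $(0,\infty)$ with $(\sqrt s\,g)'>0$, with $g=\log(1/s)$ for $s\le e^{-4}$, and with $\sqrt s\,g=2-s^{-1/2}$ for large $s$. Let $h=x_1g(|x|^2)$, and define $b$ by \eqref{drift} with $j=1$. The denominator there is $2\sqrt s\,(\sqrt s\,g)'>0$. The drift is bounded at infinity, and near the origin
\[
b(x)=\frac{2d\,x}{|x|^2\,(\log|x|^{-2}-2)} .
\]
This function lies in $L^{d,q}_{\rm loc}$ for every $q>1$. It points outwards, so comparison with a Bessel process shows that the solution started at $y\ne0$ never reaches $0$. It\^o's formula then gives $\cT_th(y)=h(y)$ for $y\neq0$. Finally, $h=x_1\log|x|^{-2}$ near $0$, so its gradient is unbounded.
\end{proof}

\end{document}
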